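\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\F}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SF}[1]{\mathbb{S}_{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Tetrahedra and the Lie Lie algebra]{Tetrahedra and the abelianization of the $\Lie$ Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
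Conant found irreducible $\SP$-representations in the abelianization of the Lie algebra of symplectic derivations whose multiplicities are bounded below by dimensions of spaces of cusp forms. We give a short elementary proof of his theorem. A trace map supported on tetrahedra turns modular symbols for $\GL_3(\Z)$ directly into quotients of the abelianization. The required symbols come from period polynomials and from a character count for four finite groups. The proof uses no hairy graph homology, no results on the cohomology of $\Out(F_3)$ or $\GL_3(\Z)$, and no symmetric square lift.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a symplectic vector space over a field $\F$ of characteristic $0$. Write $\mathfrak h^+$ for the Lie algebra of positive degree symplectic derivations of the free Lie algebra on $V$, and $\mathsf A_d$ for the degree $d$ part of its abelianization. Write $[\lambda]_{\SP}$ for the irreducible $\SP(V)$-module of highest weight $\lambda$, and $s_w$ for the dimension of the space of weight $w$ cusp forms for $\SL_2(\Z)$. We give a new proof of the main theorem of \cite{Conant}.

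\begin{theorem}[Conant]\label{thm:main}
Suppose $\dim V\geq 12$, and let $a\geq b\geq c\geq 0$ be integers with sum $2m$. Then $\mathsf A_{2m+4}$ contains at least
$$s_{a-b+2}+s_{b-c+2}+\delta_{a,b,c}+\epsilon_{a,b,c}$$
copies of $[a,b,c]_{\SP}$. Here $\delta_{a,b,c}=s_{a-b+2}$ when $a-b=b-c$, and $\epsilon_{a,b,c}=1$ when $a>b>c$ are all even; in the remaining cases these terms are $0$.
\end{theorem}

In \cite{Conant} this is a stable statement, with $\dim V$ large compared to the degree. The uniform range $\dim V\geq 12$ is a by-product of our argument.

The abelianization is of interest because of Kontsevich's theorem relating $\mathfrak h^+$ to the groups $\Out(F_r)$ \cite{K,CV}, and because $\mathfrak h^+$ is the target of the Johnson homomorphism \cite{Morita}. Stably it is graded by the rank of a graph. Morita \cite{Morita} found the part of rank at most $1$, and Conant, Kassabov and Vogtmann \cite{CKV1,CKV2} found the part of rank $2$. Theorem~\ref{thm:main} concerns rank $3$.

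The original proof starts from the identification of $\mathsf A$ with hairy graph homology \cite{CKV1,CKV2}. It derives a presentation of the rank $3$ part by a calculation with chord diagrams, and recognizes the result in even degrees as a presentation of the top cohomology of $\GL_3(\Z)$. It then combines the boundary classes of Allison, Ash and Conrad \cite{AAC} with cuspidal classes supplied by the Gelbart--Jacquet symmetric square lift \cite{GJ,AP}. The latter give the term $\delta_{a,b,c}$. The Eisenstein cohomology of $\GL_3(\Z)$ has since been determined completely \cite{BHHM} (see also \cite{Horozov}), but it does not account for this term.

\subsection{Tetrahedra and modular symbols}
For a $\GL_3(\Z)$-module $M$, the space $\cP(M)$ of modular symbols is a subspace of $M$ cut out by a few linear equations (Definition~\ref{def:symbol}). Let $\lambda=[a,b,c]$ be as above and let $\SF{\lambda}$ be the Schur functor. Theorem~\ref{thm:main} is the conjunction of the following two statements.

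\begin{theorem}\label{thm:trace}
If $\dim V\geq 12$, then $[\lambda]_{\SP}$ has multiplicity at least $\dim\cP(\SF{\lambda}(\F^3)^*)$ in $\mathsf A_{2m+4}$.
\end{theorem}

\begin{theorem}\label{thm:count}
$\dim\cP(\SF{\lambda}(\F^3)^*)\geq s_{a-b+2}+s_{b-c+2}+\delta_{a,b,c}+\epsilon_{a,b,c}$.
\end{theorem}

A lower bound for $\mathsf A$ needs only a map out of $\mathfrak h^+$ that kills brackets, and no presentation. In Section~\ref{sec:trace} we write such a map down: join three pairs of leaves of a tree, keep the result if it is a tetrahedron with hairs, and apply a modular symbol to the three new edges. This proves Theorem~\ref{thm:trace}.

In Section~\ref{sec:symbols}, a single formula gives all the symbols needed for Theorem~\ref{thm:count} except those counted by $\delta_{a,b,c}$. When $a-b=b-c$, inverse transpose acts on the space of symbols, and in Section~\ref{sec:selfdual} we find the missing ones in its $(-1)$-eigenspace by counting dimensions.

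We take for granted the description of $\mathfrak h^+$ by trees, the dimensions of the classical spaces of period polynomials, the Coxeter presentation of the reflection group of an equilateral triangle, and textbook representation theory \cite{FH} (the Cauchy formula, Weyl's character formula, complete reducibility and Serre's relations). Everything else is proved below.

\subsection{Sources of the ideas}
Traces defined by joining leaves, the encoding of hairs by polynomials, and the device of cutting edges and giving them fresh labels come from \cite{Morita,CKV1}. Our sign for a tetrahedron is a form of Kontsevich's tetrahedral graph cocycle \cite{K2}. The relations for modular symbols are those of the Steinberg module \cite{LSz,AR,Byk}, and the symbols of Section~\ref{sec:period} are those of \cite{AAC} in other coordinates. Detecting cusp forms by the Lefschetz number of an involution is an idea of Harder and Rohlfs, applied to congruence subgroups of $\SL_3(\Z)$ by Lee and Schwermer \cite{LS}. Section~\ref{sec:selfdual} is a finite version of this idea, carried out on a complex modeled on Goncharov's rank $3$ modular complex \cite{Goncharov}. Lemma~\ref{lem:fixed} amounts to the known vanishing of the first cohomology of $\SL_3(\Z)$, and the last step of its proof is in the spirit of Steinberg \cite{Steinberg}.

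\section{Definitions}

\subsection{Trees}
Let $\omega$ be the symplectic form on $V$. A \emph{hairy graph} is a finite connected graph whose vertices are either trivalent, with a cyclic order on their half-edges, or univalent, with a label in $V$. The univalent vertices are \emph{leaves}, and the edges ending in them are \emph{hairs}. We use the standard model of $\mathfrak h^+$ \cite{CV,CKV1}. Its part of degree $d\geq1$ is spanned by hairy graphs that are trees with $d+2$ leaves, modulo linearity in the labels and two relations.
\begin{itemize}
\item[(AS)] Reversing one cyclic order changes the sign.
\item[(IHX)] $G_{12|34}+G_{23|14}+G_{31|24}=0$. The three graphs agree away from one edge $e$, whose ends in $G_{ij|kl}$ have cyclic orders $(h_i,h_j,e)$ and $(e,h_k,h_l)$.
\end{itemize}
Modulo AS, renumbering the half-edges $h_1,\dots,h_4$ changes the left side of IHX by at most a sign. The bracket $[T,T']$ is the sum, over a leaf of $T$ and a leaf of $T'$, of the tree obtained by joining the two hairs into one edge, multiplied by $\omega$ of the two labels.

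\subsection{Modular symbols}
Let $\Gamma=\GL_3(\Z)/\{\pm1\}$. We name its elements by matrices of either determinant, and use the isomorphism $\SL_3(\Z)\to\Gamma$ to let $\Gamma$ act on representations of $\SL_3$. All actions are on the left.

\begin{definition}\label{def:symbol}
A \emph{modular symbol} with values in a $\Gamma$-module $M$ is a $\GL_3(\Z)$-equivariant map $f$ from the set of ordered bases of $\Z^3$ to $M$ such that
\begin{itemize}
\item[(M1)] $f[\xi_1,\xi_2,\xi_3]$ is alternating, and is unchanged when any $\xi_i$ is negated;
\item[(M2)] $f[\xi_1,\xi_2,\eta]+f[\xi_2,\xi_3,\eta]+f[\xi_3,\xi_1,\eta]=0$ whenever $\xi_1+\xi_2+\xi_3=0$.
\end{itemize}
The space of modular symbols is denoted by $\cP(M)$.
\end{definition}

We identify $f$ with its value $F=f[e_1,e_2,e_3]$ on the standard basis. Let $W\subset\Gamma$ be the group of signed permutation matrices, let $\sgn$ be the sign of the underlying permutation, and put
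$$u=\begin{pmatrix}0&-1&0\\1&-1&0\\0&0&1\end{pmatrix},\qquad \partial=1+u+u^2.$$
Then $u^3=1$. Condition (M1) says that $wF=\sgn(w)F$ for $w\in W$, and (M2) says that $\partial F=0$.

\begin{lemma}\label{lem:cut}
Suppose that $\xi_1,\dots,\xi_4$ generate $\Z^3$ and that $\xi_1+\dots+\xi_k=0$, where $2\leq k\leq4$. Then every modular symbol satisfies
$$\sum_{i=1}^k(-1)^if[\xi_1,\dots,\widehat{\xi_i},\dots,\xi_4]=0.$$
\end{lemma}

\begin{proof}
For $k=2$ this follows from (M1), and for $k=3$ it is (M2). For $k=4$, put $\eta=\xi_1+\xi_2=-\xi_3-\xi_4$ and $f_{ij}=f[\xi_i,\eta,\xi_j]$ for $i\in\{1,2\}$, $j\in\{3,4\}$. Then $f[\xi_1,\xi_2,\xi_j]=f_{1j}-f_{2j}$ and $f[\xi_i,\xi_3,\xi_4]=f_{i4}-f_{i3}$ by (M1) and (M2). After substitution the eight terms cancel in pairs.
\end{proof}

\section{The tetrahedral trace}\label{sec:trace}
In this section we prove Theorem~\ref{thm:trace}.

\subsection{The weight of a graph}
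Let $G$ be a hairy graph with first Betti number $3$. A \emph{marking} of $G$ is an isomorphism $H^1(G;\Z)\cong\Z^3$. A directed edge is a $1$-cochain, so a marking assigns to it a vector in $\Z^3$, which we call its \emph{flow}. Reversing the edge negates the flow, and the total flow out of any set of vertices is $0$. In particular hairs have flow $0$. The flows along the three edges outside a spanning tree form a basis of $\Z^3$.

Call $G$ a \emph{hairy tetrahedron} if it is obtained from the complete graph on four vertices, its \emph{corners}, by attaching hairs at interior points of the six edges. For a marked hairy tetrahedron we make three definitions.

First, an embedding in the oriented sphere gives cyclic orders at the corners, and these are unique up to reversing all four. Let $\nu$ be the number of corners at which they differ from the given cyclic orders. The parity of $\nu$ is well defined.

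Second, name the corners $P,Q,R,S$, let $\xi_{PQ}$ be the flow from $P$ to $Q$, and put
$$\Delta=\det(\xi_{PQ},\xi_{QR},\xi_{RP})=\pm1.$$
This does not depend on the naming. Rotating the triangle $PQR$ does not change it, and reversing the triangle negates three columns and swaps two. Replacing $R$ by $S$ does not change it either, since $\xi_{QS}\equiv-\xi_{QR}$ and $\xi_{SP}\equiv-\xi_{RP}$ modulo $\xi_{PQ}$.

Third, for a hair $h$, let $v_h$ be its label, and let $\eta_h$ be the flow leaving its trivalent end along the half-edge that follows $h$ in the cyclic order.

\begin{definition}
The \emph{weight} of a marked hairy tetrahedron is
$$\wt(G)=(-1)^\nu\,\Delta\prod_{\text{hairs }h}(v_h\otimes\eta_h)\ \in\ \sym(V\otimes\F^3).$$
Every other marked graph has weight $0$.
\end{definition}

Changing the marking by $\gamma\in\GL_3(\Z)$ replaces $\wt(G)$ by $\det(\gamma)\,\gamma\wt(G)$.

\begin{lemma}\label{lem:ihx}
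The weight respects AS and IHX, where the three graphs in IHX are marked so that their flows agree away from $e$.
\end{lemma}

\begin{proof}
Reversing a cyclic order either changes the parity of $\nu$ or negates one $\eta_h$. This gives AS. For IHX, let $\xi_i$ be the outward flow along $h_i$.

Suppose that some $h_i$ is a hair, say $h_4$, with label $v$. Erasing it from any of the three graphs leaves the same graph $G'$. The three weights are $-(v\otimes\xi_k)\wt(G')$ for $k=3,1,2$. (If $h_k$ is also a hair, then both the weight and $\xi_k$ are $0$.) They add up to $0$ because $\xi_1+\xi_2+\xi_3=0$.

Now suppose that no $h_i$ is a hair. We may assume that $G_{12|34}$ is a hairy tetrahedron. The first and second ends of $e$ are then corners $P$ and $Q$, and we may assume that $h_1,h_4$ lead to $R$ and $h_2,h_3$ lead to $S$. Then $G_{23|14}$ is not a hairy tetrahedron, while $G_{31|24}$ is one, with the same hair factors as $G_{12|34}$. Read as orders on the neighboring corners, the cyclic orders of these two graphs agree at $Q,R$ and are opposite at $P,S$. So $(-1)^\nu$ is the same for both. Their determinants, computed on the triangle $PRS$, are $\det(\xi_1,\xi_{RS},-\xi_2)$ and $\det(\xi_1,\xi_{RS},-\xi_3)$. These are opposite because $\xi_2+\xi_3+\xi_{RS}=0$.
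\end{proof}

\subsection{The trace}
Let $M=\SF{\lambda}(\F^3)^*$. This is a $\Gamma$-module, since $|\lambda|=2m$ is even. By the Cauchy formula, $\SF{\lambda}(V)\otimes\SF{\lambda}(\F^3)$ is a natural summand of $\sym(V\otimes\F^3)$. Projection to it gives a $\GL_3$-invariant and $\GL(V)$-equivariant pairing
$$\langle\ ,\ \rangle\colon M\otimes\sym(V\otimes\F^3)\to\SF{\lambda}(V).$$

Let $f\in\cP(M)$ and let $T$ be a tree. Given three disjoint pairs of leaves of $T$, join the two hairs of each pair to form a graph $G$. Choose a marking of $G$, and number and direct the three new edges. Let $\xi_i$ be the flow along the $i$th one, and let $\omega_i=\omega(v,v')$ if it runs from the hair labeled $v$ to the hair labeled $v'$. The element
\begin{equation}\label{eq:term}
\omega_1\omega_2\omega_3\,\det(\xi_1,\xi_2,\xi_3)\,\big\langle f[\xi_1,\xi_2,\xi_3],\wt(G)\big\rangle
\end{equation}
is independent of the marking by equivariance, and of the numbering and directions by (M1). Define $\Tr_f(T)$ to be the sum of \eqref{eq:term} over all sets of three disjoint pairs. By Lemma~\ref{lem:ihx}, this defines an $\SP(V)$-equivariant map $\Tr_f\colon\mathfrak h^+\to\SF{\lambda}(V)$.

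\begin{proposition}\label{prop:bracket}
$\Tr_f$ vanishes on $[\mathfrak h^+,\mathfrak h^+]$.
\end{proposition}

\begin{proof}
A term of $\Tr_f[T,T']$ is given by four disjoint pairs of leaves of $T\sqcup T'$, one of which connects $T$ to $T'$ and is singled out to form the bracket. Fix the four pairs, and mark the graph $G$ obtained by joining all of them. Let $\xi_1,\dots,\xi_4$ be the flows along the four new edges, where the first $k$ edges are directed from $T$ to $T'$ and the others have both ends on the same tree. We show that the $k$ corresponding terms add up to $0$.

If $k=1$, then $G$ has a separating edge that is not a hair, so $\wt(G)=0$. Suppose $k\geq2$. The flow out of $T$ is $\xi_1+\dots+\xi_k=0$, so for $i\leq k$ the determinant omitting $\xi_i$ is $(-1)^{i-1}\det(\xi_2,\xi_3,\xi_4)$. The sum of the $k$ terms is therefore
$$\pm\,\omega_1\omega_2\omega_3\omega_4\,\Big\langle\sum_{i=1}^k(-1)^if[\xi_1,\dots,\widehat{\xi_i},\dots,\xi_4],\ \wt(G)\Big\rangle,$$
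which vanishes by Lemma~\ref{lem:cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
By Proposition~\ref{prop:bracket}, the traces assemble into an $\SP(V)$-map
$$\Tr\colon\mathsf A_{2m+4}\to\Hom(\cP(M),\SF{\lambda}(V)).$$
Choose a symplectic basis $v_1,v_1',v_2,v_2',\dots$ of $V$, and let $L$ be the span of $v_1,v_2,v_3$. Let $\mu$ be a monomial of degree $2m$ in the elements $v_i\otimes e_j$ of $L\otimes\F^3$. Mark a tetrahedron so that the sides of one triangle have flows $e_1,e_2,e_3$. For each factor $v_i\otimes e_j$ of $\mu$, attach a hair labeled $v_i$ to the $j$th side. Then cut the $j$th side and label the two new leaves $v_{3+j}$ and $v'_{3+j}$, for $j=1,2,3$.

The result is a tree $T$ of degree $2m+4$. Only three pairs of its leaves pair nontrivially under $\omega$, so $\Tr_f(T)=\pm\langle F,\mu\rangle$, with a sign independent of $f$. The monomials $\mu$ span $\sym^{2m}(L\otimes\F^3)$, which projects onto $\SF{\lambda}(L)\otimes M^*$. Hence the image of $\Tr$ contains $\Hom(\cP(M),\SF{\lambda}(L))$. Now $\SF{\lambda}(L)$ contains the highest weight vector of $\SF{\lambda}(V)$, which generates a copy of $[\lambda]_{\SP}$. So the image contains $\dim\cP(M)$ copies of $[\lambda]_{\SP}$, and by complete reducibility so does $\mathsf A_{2m+4}$.
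\end{proof}

\section{Modular symbols for $\GL_3(\Z)$}\label{sec:symbols}
In this section we prove Theorem~\ref{thm:count}, apart from one proposition whose proof is deferred to Section~\ref{sec:selfdual}.

\subsection{Inverse transpose}
Let $x=(x_1,x_2,x_3)$ be a row and $y=(y_1,y_2,y_3)^T$ a column of variables. The group $\SL_3$ acts on $\F[x,y]/(xy)$ by $(\gamma F)(x,y)=F(x\gamma,\gamma^{-1}y)$. The part $M_{p,q}$ of bidegree $(p,q)$ is the irreducible representation of highest weight $(p,q)$, and $\SF{\lambda}(\F^3)^*\cong M_{b-c,a-b}$.

Put $(\theta F)(x,y)=F(y^T,x^T)$. Then $\theta\gamma\theta=(\gamma^T)^{-1}$, so we have an action of $\Gamma\rtimes\langle\theta\rangle$. Let $z=\diag(-1,1,1)$. Since $zu^Tz=u$, conjugation by the involution $z\theta$ inverts $u$. Therefore
$$\kappa=uz\theta$$
is an involution, and
\begin{equation}\label{eq:kappa}
\kappa\,\partial F=\partial\,\theta F\qquad\text{whenever }zF=F.
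\end{equation}
As $\theta$ also commutes with $W$, it maps $\cP(M_{p,q})$ isomorphically onto $\cP(M_{q,p})$.

\begin{proposition}\label{prop:selfdual}
For even $p>0$, the $(-1)$-eigenspace of $\theta$ on $\cP(M_{p,p})$ has dimension at least $2s_{p+2}+1$.
\end{proposition}

\subsection{Period polynomials}\label{sec:period}
For even $p>0$, let $\mathcal R_p^\pm$ be the space of homogeneous polynomials $\phi(X,Y)$ of degree $p$ such that
\begin{gather*}
\phi(-X,Y)=-\phi(Y,X)=\pm\phi(X,Y),\\
\phi(X,Y)+\phi(Y,Z)+\phi(Z,X)=0\quad\text{when }X+Y+Z=0.
\end{gather*}
These are the classical even and odd period polynomials. One has $\dim\mathcal R_p^+=s_{p+2}+1$ and $\dim\mathcal R_p^-=s_{p+2}$; see \cite[\S1.1]{KZ}.

Let $q\geq0$ and let $\phi\in\mathcal R_p^\pm$, where the sign is $(-1)^q$. The function
$$\Phi(\xi,\eta)=\phi(x\xi,x\eta)\det(\xi,\eta,y)^q\ \in M_{p,q}$$
of $\xi,\eta\in\Z^3$ is equivariant, alternating, and even in each variable. Hence
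$$f[\xi_1,\xi_2,\xi_3]=\Phi(\xi_1,\xi_2)+\Phi(\xi_2,\xi_3)+\Phi(\xi_3,\xi_1)$$
satisfies (M1). In (M2), the six terms involving $\eta$ cancel in pairs. The other three have the same determinant factor, so they add up to $0$ by the relation for $\phi$. Thus $f$ is a modular symbol, and
$$F_\phi=\phi(x_1,x_2)y_3^q+\phi(x_2,x_3)y_1^q+\phi(x_3,x_1)y_2^q\ \in\cP(M_{p,q}).$$

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $p=b-c$ and $q=a-b$. Since $a+b+c$ is even, $\epsilon_{a,b,c}=1$ exactly when $p$ and $q$ are both positive and even. If neither is positive and even, the bound is $0$. Using $\theta$, we may therefore assume that $p$ is positive and even.

For $F\in M_{p,q}$, let $\rho(F)$ be its value at $x=(X,Y,0)$, $y=(0,0,1)^T$. This makes sense because $xy=0$ there. If $q>0$, then $\rho(F_\phi)=\phi$.

If $q$ is odd, the $F_\phi$ therefore span a space of dimension $s_{p+2}$, as required. If $q=0$, then $\rho(F_\phi)=\phi-\phi(1,0)(X^p-Y^p)$. So $\phi\mapsto F_\phi$ has a kernel of dimension at most $1$ on $\mathcal R_p^+$, and again we get $s_{p+2}$.

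Now let $q$ be positive and even. Each $\psi\in\mathcal R_q^+$ gives $F_\psi\in\cP(M_{q,p})$, and hence $\theta F_\psi\in\cP(M_{p,q})$, with
$$\rho(\theta F_\psi)=-\psi(1,0)(X^p-Y^p).$$
So $F_\phi=\pm\theta F_\psi$ is possible only if $\phi$ is a multiple of $X^p-Y^p$. The two families together span a space of dimension at least $(s_{p+2}+1)+(s_{q+2}+1)-1$, which settles the case $p\neq q$. If $p=q$, the same observation shows that the $\theta$-invariant symbols $F_\phi+\theta F_\phi$ span a space of dimension at least $s_{p+2}$. Adding Proposition~\ref{prop:selfdual} gives the required $3s_{p+2}+1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:selfdual}}\label{sec:selfdual}
Fix an even $p>0$ and let $M=M_{p,p}$. We bound the kernel of $\partial$ from below by placing $\partial$ in a short complex.

\subsection{A complex}
Put $e_0=-e_1-e_2-e_3$, and let $\Sigma\subset\Gamma$ be the group of permutations of $e_0,e_1,e_2,e_3$, written in cycle notation. Let $D\subset\Sigma$ be the dihedral group of order $8$ generated by $(02)$ and $(03)(12)$. Conjugation by $\kappa$ sends $\gamma$ to $(uz)(\gamma^T)^{-1}(uz)^{-1}$, and multiplying matrices gives
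\begin{equation}\label{eq:conj}
\kappa(02)\kappa=(03)(12),\qquad r:=\kappa(12)\kappa=\begin{pmatrix}-1&1&0\\0&1&0\\0&0&1\end{pmatrix}
\end{equation}
in $\Gamma$. So $\kappa$ normalizes $D$, and $\langle D,\kappa\rangle$ is dihedral of order $16$. Also $(12)r=u\diag(-1,-1,1)$ has order $6$, so $\langle(12),\kappa\rangle$ is dihedral of order $24$. Define
\begin{align*}
C_0&=\{F\in M: wF=\sgn(w)F\text{ for }w\in W,\ \ \theta F=-F\},\\
C_1&=\{F\in M:(12)F=-F,\ \ \kappa F=-F\},\\
C_2&=\{F\in M: dF=F\text{ for }d\in D,\ \ \kappa F=-F\},
\end{align*}
and let $\pi=\sum_{d\in D}d$. Since $(12)$ inverts $u$ and $\kappa$ commutes with $\pi$, equation \eqref{eq:kappa} gives maps
$$C_0\xrightarrow{\ \partial\ }C_1\xrightarrow{\ \pi\ }C_2.$$
The kernel of the first is the eigenspace in Proposition~\ref{prop:selfdual}.

The composite is zero. Indeed, $F\in C_0$ defines an equivariant function $f$ satisfying (M1), and
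$$\partial F=f[e_1,e_2,e_3]+f[e_2,e_1+e_2,e_3]+f[e_1+e_2,e_1,e_3].$$
The three terms are negated by the elements $(13)$, $(01)(23)$ and $(02)(13)$ of $D$ respectively, so $\pi$ kills each of them.

To bound the cokernel of $\pi$ we use the following lemma, proved in Section~\ref{sec:fixed}.

\begin{lemma}\label{lem:fixed}
Suppose that $\ell\in M^*$ is fixed by $D$ and that $\sum_{i=0}^5(r\,(12))^i(1-r)\ell=0$. Then $\ell=\ell_0+\ell_1$, where $\ell_0$ is fixed by $\Sigma$ and $\ell_1$ is fixed by $r$.
\end{lemma}

Identify $C_2^*$ with the space of $\ell\in M^*$ fixed by $D$ and negated by $\kappa$. If such an $\ell$ vanishes on $\pi C_1$, then it vanishes on $C_1$. It is then killed by the signed sum of the elements of $\langle(12),\kappa\rangle$, which is $\sum_{i=0}^5(r\,(12))^i(1-r)(1-\kappa)$. Since $(1-\kappa)\ell=2\ell$, the lemma applies. The vector $\ell_1=\ell-\ell_0$ is fixed by $r$ and by $D$, so $\kappa\ell_1$ is fixed by $\Sigma$, and
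$$2\ell=(1-\kappa)(\ell_0-\kappa\ell_1)\in(1-\kappa)(M^*)^\Sigma.$$
Thus the cokernel of $\pi$ has dimension at most $\dim M^\Sigma$, and
\begin{equation}\label{eq:euler}
\dim\ker(\partial|_{C_0})\geq\dim C_0-\dim C_1+\dim C_2-\dim M^\Sigma.
\end{equation}

\subsection{Characters}
Put $n=p+1$, which is odd, and let $\chi(t)=t^p+t^{p-2}+\dots+t^{-p}$, so that $\chi(e^{i\vartheta})=\sin(n\vartheta)/\sin\vartheta$. Put
$$\alpha=\chi(e^{2\pi i/3})=\chi(e^{\pi i/3})\in\{0,\pm1\},\qquad\beta=\chi(i)=\pm1.$$
An element of finite order in $\SL_3(\Z)$ has eigenvalues $t,1,t^{-1}$. By Weyl's character formula, its trace on $M$ is $\chi(t^{1/2})^2\chi(t)$.

Next let $\tau\in\Gamma\theta$ have finite order, and let $t,1,t^{-1}$ be the eigenvalues of $\tau^2$. Since $\tau$ exchanges polynomials in $x$ with polynomials in $y$, its trace on the polynomials of bidegree $(d,d)$ equals the trace of $\tau^2$ on $\sym^d(\F^3)$. As $\tau$ fixes $xy$, its trace on $M$ is the difference between the values for $d=p$ and $d=p-1$, which is $\chi(t)$.

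We have $\chi(e^{\pi i/4})^2=1$, and $\chi(e^{\pi i/6})^2=1$ unless $\alpha=0$. So the traces are as follows.
$$
\begin{array}{c|cccc}
\text{order in }\Gamma&1&2&3,6&4\\\hline
\text{trace}&n^3&n&\alpha&\beta
\end{array}
\qquad\quad
\begin{array}{c|ccc}
\text{order in }\Gamma\theta&2,4&6,12&8\\\hline
\text{trace}&n&\alpha&\beta
\end{array}
$$
Now average over the four finite groups. Here $W$ is the rotation group of a cube, a symmetric group on four letters with sign character $\sgn$, and $(w\theta)^2=w^2$. In each of the first three lines below, the first bracket comes from $\Gamma$ and the second from $\Gamma\theta$.
\begin{align*}
48\dim C_0&=(n^3-3n+8\alpha-6\beta)+(8n-8\alpha),\\
24\dim C_1&=(n^3-5n+4\alpha)+(-4n+4\alpha),\\
16\dim C_2&=(n^3+5n+2\beta)+(-4n-4\beta),\\
24\dim M^\Sigma&=n^3+9n+8\alpha+6\beta.
\end{align*}
The cubic terms cancel in \eqref{eq:euler}, whose right side becomes
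$$\frac n6-\frac{2\alpha}3-\frac\beta2.$$
This takes the values $1,1,1,1,3,1$ for $p=2,4,\dots,12$, and increases by $2$ when $p$ increases by $12$. Hence it equals $2s_{p+2}+1$. (For $p=10$, the first case with a cusp form, the count reads $29-51+84-59=3$.) This proves Proposition~\ref{prop:selfdual}, given Lemma~\ref{lem:fixed}.

\subsection{Proof of Lemma~\ref{lem:fixed}}\label{sec:fixed}
Let $N=M^*$. We work in the group $N\rtimes\Gamma$, which acts on $N$ by affine maps. Let $\tilde r$ be the conjugate of $r$ by translation by $\ell$, so that $\tilde r(v)=rv+(1-r)\ell$. It suffices to find a point $\ell_0$ fixed by $\Sigma$ and $\tilde r$, for then $r$ fixes $\ell-\ell_0$. We will lift the elementary matrices to $\langle\Sigma,\tilde r\rangle$ and take their logarithms.

Conjugating by $\kappa$ and then by this translation gives a homomorphism $\Sigma\to N\rtimes\Gamma$. By \eqref{eq:conj}, and since $D$ fixes $\ell$, it sends $(12)$ to $\tilde r$, exchanges $(02)$ with $(03)(12)$, and fixes the central element $(02)(13)$ of $D$. In particular $\tilde r$ is an involution commuting with $(02)$. So we may define $r_{ij}=\sigma\tilde r\sigma^{-1}$, where $\sigma\in\Sigma$ is any permutation with $\sigma(1)=i$ and $\sigma(3)=j$. For $\{i,j,k,l\}=\{0,1,2,3\}$ we have
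\begin{equation}\label{eq:rel}
r_{ij}r_{ji}=(kl),\qquad r_{ij}r_{kl}r_{ij}=(ik)(jl),\qquad(r_{ij}r_{kj})^3=1.
\end{equation}
It is enough to check these for $(i,j,k,l)=(1,3,2,0)$. The first is the image of the relation that $(12)$ times its conjugate by $(02)(13)$ is $(03)(12)$. The second is the image of $((12)(02))^3=1$. The third holds because $(r_{13}r_{23})^3=(\tilde r\,(12))^6$ is translation by $\sum_{i=0}^5(r\,(12))^i(1-r)\ell=0$.

\smallskip\noindent\emph{Step 1: a triangle group.}
Let $H$ be generated by $r_{03},r_{13},r_{23}$ and the permutations of $\{0,1,2\}$. We claim that an element of $H$ is determined by its linear part in $\Gamma$. Let $H'$ be the group of plane isometries generated by the symmetries of an equilateral triangle and the reflections in its sides. It is the semidirect product of the $(3,3,3)$ Coxeter group with the permutations of its generators, so it surjects onto $H$ by the third relation in \eqref{eq:rel}. The linear parts of elements of $H$, represented by matrices fixing $e_3$, act on the plane of real functionals $\varphi$ with $\varphi(e_3)=-1$. In the barycentric coordinates $\varphi_i=\varphi(e_i)$, the matrix $r$ acts by
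$$(\varphi_0,\varphi_1,\varphi_2)\mapsto(\varphi_0+\varphi_1,-\varphi_1,\varphi_2+\varphi_1),$$
which is the reflection in a side of the coordinate triangle. So $H'\to H\to\Gamma$ recovers the defining action of $H'$, and the claim follows.

\smallskip\noindent\emph{Step 2: diagonal matrices.}
From now on $\{i,j,k\}=\{1,2,3\}$. Put
$$z_k=(r_{ik}(ij))^3=r_{ik}r_{jk}r_{ik}(ij).$$
Its linear part changes the sign of $e_k$. Since $(r_{ik}(ij))^6=1$, the element $z_k$ is an involution, is symmetric in $i,j$, and commutes with $(ij)$, $r_{ik}$ and $r_{jk}$. Using \eqref{eq:rel}, and moving permutations past the $r$'s by relabeling, we find
\begin{align*}
z_2z_1&=(13)\,r_{12}r_{32}r_{12}\cdot r_{21}r_{31}r_{21}\,(23)\\
&=(13)\,r_{12}r_{32}r_{01}\,(03)\,r_{21}\,(23)&&\text{as }r_{12}r_{21}=(03)\\
&=(13)\,r_{12}r_{01}\,(12)\,r_{21}\,(23)&&\text{as }r_{32}r_{01}=r_{01}(03)(12)\\
&=r_{32}r_{03}r_{32}\,(12)&&\text{as }(13)(12)(23)=(12)\\
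&=r_{23}r_{13}r_{23}\,(12)=z_3&&\text{as }r_{32}=r_{23}(01)=(01)r_{23}.
\end{align*}
So $\{1,z_1,z_2,z_3\}$ is a Klein four-group.

\smallskip\noindent\emph{Step 3: elementary matrices.}
Put $E_{ij}=r_{ik}z_i$. Its linear part is the elementary matrix sending $e_j$ to $e_j+e_i$. Conjugation by $z_k$ fixes $E_{ij}$, and conjugation by $z_i$ inverts it, as therefore does conjugation by $z_j$.

Since $r_{31}=r_{13}(02)$ and $r_{32}=r_{23}(01)$, the group $U=\langle E_{31},E_{32}\rangle$ lies in $H$. By Step~1 and the corresponding fact for matrices, $r_{13}$ normalizes $U$. So does $z_1$, and hence so does $E_{12}=r_{13}z_1$. The commutators of $E_{31},E_{32},E_{12}$ therefore lie in $U$, and by Step~1 they can be read off from their linear parts. After permuting indices, we conclude that
\begin{equation}\label{eq:steinberg}
E_{ij}E_{jk}E_{ij}^{-1}=E_{ik}E_{jk},\qquad E_{ik}\text{ commutes with }E_{ij}\text{ and }E_{jk}.
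\end{equation}

\smallskip\noindent\emph{Step 4: logarithms.}
View affine maps of $N$ as linear maps of $N\oplus\F$ that preserve the last coordinate. The $E_{ij}$ are then unipotent, and $X_{ij}=\log E_{ij}$ maps $N\oplus\F$ into $N$. By \eqref{eq:steinberg}, $X_{ik}$ commutes with $X_{ij}$ and $X_{jk}$, and $\exp(\operatorname{ad}X_{ij})$ sends $X_{jk}$ to $X_{jk}+X_{ik}$. Hence $[X_{ij},X_{jk}]=X_{ik}$.

These relations define an action of $\mathfrak{sl}_3$. Indeed, by the Jacobi identity $\operatorname{ad}[X_{ij},X_{ji}]$ acts by $1$ on $X_{ik},X_{kj}$ and by $-1$ on $X_{jk},X_{ki}$. It therefore acts by $2$ on $X_{ij}$ and by $-2$ on $X_{ji}$, and Serre's relations follow. By complete reducibility, $N$ has an invariant complement in $N\oplus\F$. This line is killed by every $X_{ij}$, so it contains a vector $(\ell_0,1)$ fixed by every $E_{ij}$.

The common fixed point $\ell_0$ is unique, because $N$ is a nontrivial irreducible representation of $\SL_3$. It is therefore fixed by the $z_i$ and by the permutations of $\{1,2,3\}$, since conjugation by these permutes the $E_{ij}^{\pm1}$. So it is fixed by every $r_{ik}=E_{ij}z_i$, and in particular by $\tilde r=r_{13}$ and by $(03)=r_{12}r_{21}$. Thus $\ell_0$ is fixed by $\Sigma$ and $\tilde r$. This proves Lemma~\ref{lem:fixed} and completes the proof of Theorem~\ref{thm:main}.\qed

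\end{document}
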